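\documentclass[11pt,a4paper]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Point Sets without Large Holes]{Every Large Point Set contains\\ a Large Hole or a Crowded Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $d$, $h$ and $k$, every sufficiently large set in general position in $\R^d$ contains an $h$-hole or spans a simplex with at least $k$ points inside. Valtr proved this in 2002 for $d=2$ and for odd $d$; we settle the remaining dimensions. In the plane we show that the crowded triangle can be replaced by any prescribed decomposable order type. This proves the decomposable case of a conjecture of Bukh, Chao, and Holzman. We do not prove their full conjecture.
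\end{abstract}

\maketitle

\section{Introduction}

A large point set need not contain a large empty convex polytope, but the known examples are highly structured. It is natural to ask how much of that structure is forced. This paper gives two answers, one valid in every dimension and a much stronger one in the plane.

\subsection{Definitions}

A finite set $P\subset\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points. A subset $X$ is an \emph{island} of $P$ if $\conv(X)\cap P=X$. An \emph{$h$-hole} is an island of $h$ points, all of which are vertices of their convex hull. Every subset of a hole is a hole, and every hole of an island of $P$ is a hole of $P$.

Now consider planar sets with distinct $x$-coordinates. A \emph{cup} is a set on the graph of a strictly convex function, and a \emph{cap} is a set on the graph of a strictly concave function. Let $L$ lie to the left of $R$. We call $L\cup R$ a \emph{positive join} if every triple with two points in $L$ and one in $R$ is a cup, and every triple with one point in $L$ and two in $R$ is a cap. Exchanging `cup' and `cap' defines a \emph{negative join}. A set is \emph{decomposable} if it is a single point or a positive join of two decomposable sets; see \cite{BKLP}. A \emph{copy} of a set $T$ is the image of $T$ under a bijection that preserves the orientation of every triple or reverses the orientation of every triple.

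\subsection{Crowded Simplices}

Every large planar set in general position has a $6$-hole \cite{Gerken,Nicolas}, whereas Horton \cite{Horton} constructed arbitrarily large sets with no $7$-hole. Valtr \cite{Valtr92} constructed sets without large holes in every dimension.

K\'arolyi, Pach, and T\'oth \cite{KPT} showed that large holes do appear in the plane if no triangle contains two points. Valtr \cite{Valtr02} replaced two by any constant; see also \cite{KL}. He proved the corresponding statement in $\R^d$ for every odd $d\geq3$. To our knowledge, the even dimensions $d\geq4$ have remained open. We settle them in Section~\ref{sec:simplices}.

\begin{theorem}\label{thm:simplex}
For all integers $d\geq2$, $h$ and $k$, every sufficiently large set $P$ in general position in $\R^d$ contains:
\begin{itemize}
\item an $h$-hole, or
\item the vertices of a simplex with at least $k$ points of $P$ in its interior.
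\end{itemize}
\end{theorem}

\subsection{Horton Set Conjecture}

Bukh, Chao, and Holzman proposed that in the plane, Horton's construction is itself unavoidable.

\begin{conjecture}[\cite{BCH}]\label{con:horton}
For all integers $h$ and $n$, every sufficiently large planar set in general position contains an $h$-hole or a subset with the order type of an $n$-point Horton set.
\end{conjecture}

So the conjecture predicts that every subset of a Horton set is unavoidable. Every decomposable set has a copy in a large Horton set: recursively, use the left part of the lower half and the right part of the upper half. We confirm the prediction for all of these sets (in Section~\ref{sec:decomposable}).

\begin{theorem}\label{thm:decomposable}
For every integer $h\geq3$ and every decomposable set $T$, every sufficiently large planar set in general position contains:
\begin{itemize}
\item an $h$-hole, or
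\item a copy of $T$.
\end{itemize}
\end{theorem}

For example, $T$ may be the standard extremal configuration for the cups-and-caps theorem of Erd\H{o}s and Szekeres \cite{ES}. Taking $T$ to be the positive join of a single point and a cup of $k+2$ points gives the case $d=2$ of Theorem~\ref{thm:simplex}.

Our approach loosely resembles the proof by Abel et al.\ \cite{Abel} that large sets have many collinear points or a $5$-hole. Building on the empty hexagon proofs \cite{Gerken,Valtr08}, they turn the absence of holes into structure in three steps. Each run of vertices of a large convex polygon encloses a point of the next layer. An extremal choice of the polygon yields an empty sector. Following that sector inwards produces a long line.

In Section~\ref{sec:simplices} we take a step similar to the first, in $\R^d$. There the next layer is a two-parameter array, and this suffices. In the plane the next layer may merely shadow the first, so we need further arguments. Section~\ref{sec:hulls} makes an extremal choice of an empty convex region, and Section~\ref{sec:dense} follows an empty corner through a sequence of nested sets.

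We use the following Ramsey theorem, obtained by applying \cite[Theorem~1]{BP} three times. That theorem also follows from the work of Milliken \cite{Milliken}. Three leaves $a<b<c$ of an ordered binary tree form a \emph{left triple} if some node has $a$ and $b$ but not $c$ as descendants, and a \emph{right triple} otherwise. A \emph{subtree of height $t$} is a subdivision of the complete binary tree of height $t$ whose leaves are leaves of the host tree.

\begin{lemma}[\cite{BP,Milliken}]\label{lem:ramsey}
For all $t$ and $r$ there is an integer $t'$ with the following property. If the pairs and triples of leaves of the complete binary tree of height $t'$ are $r$-coloured, then in some subtree of height $t$, all pairs have one colour, all left triples have one colour, and all right triples have one colour.
\end{lemma}

\subsection{Collinear Points}

As in \cite{Abel}, general position can be relaxed.

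\begin{corollary}
For all $h,\ell\geq3$ and every decomposable set $T$, every sufficiently large planar set contains $\ell$ collinear points, an $h$-hole, or a copy of $T$.
\end{corollary}

\begin{proof}
Say $P$ has no $\ell$ collinear points. Let $P'$ be a sufficiently small perturbation of $P$ into general position.

Suppose that $P'$ has an $h\ell$-hole, and let $X\subseteq P$ correspond to it. Then $\conv(X)$ has at least $h$ vertices and has no point of $P$ in its interior. Inside $\conv(X)$, take an inclusion-minimal strictly convex $h$-gon with vertices in $P$. A further point of $P$ on one of its sides could replace an endpoint of that side. So its vertices form an $h$-hole.

Otherwise, by Theorem~\ref{thm:decomposable}, $P'$ contains a copy of the decomposable set whose joins follow a complete binary tree of large height. Colour each triple by whether it is collinear in $P$, and apply Lemma~\ref{lem:ramsey} with $t\geq\max\{\ell,|T|\}$. The subtree has $\ell$ leaves spanning only left triples, and $\ell$ leaves spanning only right triples. Hence none of its triples is collinear in $P$, and it contains a copy of $T$.
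\end{proof}

\section{Simplices in Higher Dimensions}\label{sec:simplices}

Let $P\subset\R^d$ be in general position. For an ordered $(d+1)$-tuple $S$ of points of $P$, let $\chi(S)\in\{-1,1\}$ be its orientation, and let $N(S)$ be the number of points of $P$ in the interior of $\conv(S)$. The \emph{colour} of $S$ is $(\chi(S),N(S))$. Put $\nu(S):=\chi(S)N(S)$.

Let $X=(x_0,\dots,x_{d+1})$ be a tuple of distinct points of $P$, and let $X_i$ be obtained by deleting $x_i$. The signs $(-1)^i\chi(X_i)$ split $X$ into its two \emph{Radon classes}, whose convex hulls intersect. For either class, the simplices $X_i$ with $x_i$ in that class triangulate $\conv(X)$. If both classes have at least two points, then no point of $X$ is interior to $\conv(X)$, and counting interior points in the two triangulations gives
\begin{equation}\label{eqn:radon}
\sum_{i=0}^{d+1}(-1)^i\nu(X_i)=0\enspace.
\end{equation}
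Call $x_i$ and $x_{i+1}$ \emph{twins} if $X_i$ and $X_{i+1}$ have the same colour. Twins lie in opposite Radon classes, and their terms in \eqref{eqn:radon} cancel.

\begin{proof}[Proof of Theorem~\ref{thm:simplex} for $d\geq3$]
We may assume that $h\geq d+2$. Suppose that $P$ is sufficiently large, has no $h$-hole, and satisfies $N(S)<k$ for all $S$. Thus there are at most $2k$ colours.

Call a sequence of at least $h$ distinct points of $P$ \emph{uniform} if all its subsequences of length $d+1$ have the same colour. The Radon classes of any $d+2$ terms of a uniform sequence alternate. This has two consequences. First, the sequence is in convex position. Since it is not a hole, Carath\'eodory's Theorem shows that the common value of $N$ is positive. Second, the coefficients of every non-zero affine dependence among its terms change sign at least $d+1$ times, because every dependence agrees in sign with some minimal dependence on the support of the latter.

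Order $P$ by a generic linear function. By Ramsey's Theorem there is a long uniform subsequence $A$. If $d$ is odd, then \eqref{eqn:radon} applied to $d+2$ terms of $A$ gives $N=0$, which is a contradiction. This recovers Valtr's result. Now assume that $d=2m$ with $m\geq2$.

For a large integer $n$, cut an initial segment of $A$ into consecutive pieces
$$F_n,b_n,\dots,F_1,b_1,\;c_1,M_1,\dots,c_n,M_n\enspace,$$
where each $b_i$ and $c_j$ is a single point, $|F_i|=2$ and $|M_j|=d-1$. Let $\phi$ be an affine function that is non-zero on $P$, positive on $A$ up to $b_1$, and negative on $A$ from $c_1$ onwards. For all $i$ and $j$, choose $z_{ij}\in P$ in the interior of the simplex $F_i\cup M_j$. These points are not in $A$, and they form our second layer.

If $z_{ij}=z_{ij'}$ with $j\neq j'$, then subtracting the two convex combinations gives a dependence on $F_i\cup M_j\cup M_{j'}$ that is positive on $M_j$ and negative on $M_{j'}$. It has at most $|F_i|+1\leq d$ sign changes, which is impossible. Thus each row of the array $(z_{ij})$ consists of distinct points. So does each column, since $|M_j|+1\leq d$.

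Either some row has at least $n/2$ points with $\phi>0$, or some column has at least $n/2$ points with $\phi<0$. We shall not use the sizes of $F_i$ and $M_j$ again. So, by reversing $A$ and negating $\phi$, we may assume the former. Fix such a row $i$, put $F:=F_i$ and $z_j:=z_{ij}$, and keep only those $j$ with $\phi(z_j)>0$. By Ramsey's Theorem we may keep $\max\{h,3m+2\}$ of these indices, renumbered $1,2,\dots$, so that:
\begin{itemize}
\item the sequence $z_1,z_2,\dots$ is uniform;
\item for each $v\in F$, the colour of $(v,z_{j_1},\dots,z_{j_d})$ is the same for all $j_1<\dots<j_d$;
\item for $l\notin\{j_1,\dots,j_d\}$, the colour of $(c_l,z_{j_1},\dots,z_{j_d})$ depends only on the position of $l$ among $j_1<\dots<j_d$.
\end{itemize}
Let
$$Z:=(z_2,z_3,\;z_5,z_6,\;\dots,\;z_{3m-1},z_{3m}),\qquad C:=\{c_1,c_4,\dots,c_{3m+1}\},\qquad z:=z_{3m+2}\enspace.$$
Let $f$ be an affine function that vanishes on $Z$ and has $f(z)>0$.

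\begin{claim}\label{claim:side}
$f(v)>0$ for every $v\in F\cup C$.
\end{claim}

\begin{proof}
In the tuple $(v,Z,z)$, each of the $m$ pairs $z_{3s-1},z_{3s}$ is a pair of twins. Since $m\geq2$, both Radon classes have at least two points, and \eqref{eqn:radon} applies. Only the first and last terms survive, so $\nu(v,Z)=\nu(Z,z)$. This value is non-zero because $z_1,z_2,\dots$ is uniform. As $d$ is even, $\chi(Z,v)=\chi(v,Z)=\chi(Z,z)$. That is, $v$ and $z$ are on the same side of the hyperplane through $Z$.
\end{proof}

Let $v\in F$ minimise $\lambda:=f(v)/\phi(v)$, and put $g:=f-\lambda\phi$. By Claim~\ref{claim:side}, $\lambda>0$. Thus $g\geq0$ on $F$ with $g(v)=0$, and $g>0$ on $C$, and $g<0$ on $Z$. Each $z_j$ in $Z$ lies in $\conv(F\cup M_j)$, so $g(w_j)<0$ for some $w_j\in M_j$. Now
$$v,\;c_1,\;w_2,\;c_4,\;w_5,\;\dots,\;w_{3m-1},\;c_{3m+1}$$
are $d+2$ terms of $A$, in this order. One of their Radon classes is $C$, on which $g>0$. On the other class, $g\leq0$. Hence the convex hulls of the two classes are disjoint, which is a contradiction.
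\end{proof}

\section{Upper Hulls}\label{sec:hulls}

From now on we work in the plane. The extremal step at the end of the next proof is the one used by Bell \cite{Bell} and Scarf \cite{Scarf} for the integer lattice.

\begin{lemma}\label{lem:hull}
For all $h,m\geq3$ there is an integer $M$ with the following property. Let $A$ be a set in general position, with distinct $x$-coordinates and no $h$-hole, that is cut by vertical lines into non-empty blocks $A_1,\dots,A_M$. Then for some $i<j$, the upper hull of $A_i\cup\dots\cup A_j$ has vertices in at least $m$ blocks.
\end{lemma}

\begin{proof}
Write $A[i,j):=A_i\cup\dots\cup A_{j-1}$. Colour a quadruple $i<j<k<l$ red if $A[j,k)$ contains a vertex of the upper hull of $A[i,l)$, and blue otherwise. If all quadruples from $t_0<\dots<t_m$ are red, then the upper hull of $A[t_0,t_m)$ has a vertex in each $A[t_{s-1},t_s)$, and we are done.

By Ramsey's Theorem we may therefore assume that all quadruples from some $t_0<\dots<t_{3h}$ are blue. Put $B_s:=A[t_{s-1},t_s)$ and $B:=B_1\cup\dots\cup B_{3h}$. For all $i<j$, the upper hull of $B_i\cup\dots\cup B_j$ has an edge $e_{ij}$ from $B_i$ to $B_j$. Let $H_i$ be the closed half-plane below the line through $e_{i,i+1}$. These half-planes cover $B$.

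We show that $H_i$ contains no entire set $B_j$ other than $B_i$ and $B_{i+1}$. Say $j\geq i+2$. The edge $e_{ij}$ starts in $H_i$ and passes strictly above the right endpoint of $e_{i,i+1}$. So it ends outside $H_i$. The case $j<i$ is symmetric, using $e_{j,i+1}$.

Take a minimal subfamily of the half-planes that covers $B$, and say it has $n$ members. Its union is the region below a convex piecewise linear function with at most $n-1$ breakpoints. Each $B_j$ whose $x$-range contains no breakpoint lies in a single member. Hence $3h\leq(n-1)+2n$, and $n>h$.

Translate these $n$ half-planes downwards, one at a time, as far as possible while they still cover $B$. Afterwards each has a point of $B$ on its boundary that lies in none of the others. The convex hull of these $n$ points meets each half-plane only in its chosen point. So the $n$ points form a hole of the island $B$, which is a contradiction.
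\end{proof}

\section{Dense Sets}\label{sec:dense}

To avoid a long hierarchy of constants, we work in a non-principal ultrapower of $\R$; see \cite{Goldblatt}. All point sets and graphs are internal and hyperfinite. A set is \emph{infinite} if its size exceeds every standard integer. We use transfer, and we use overspill: an internal statement that holds for all large standard integers holds for some infinite integer.

Fix a standard $h\geq3$. Call $P$ \emph{admissible} if it is infinite, is in general position, has distinct $x$-coordinates and distinct $y$-coordinates, and has no $h$-hole. A set is \emph{descending} (\emph{ascending}) if all its pairs have negative (positive) slope.

A subset $S\subseteq P$ is \emph{dense} if it is infinite and $|S|\geq\epsilon\,|\conv(S)\cap P|$ for some standard $\epsilon>0$. Let $G$ be a graph on $P$. A dense set $S$ is \emph{$G$-essential} if every dense subset of $S$ spans an edge of $G$. An infinite island is \emph{$G$-rich} if each of its infinite islands contains a $G$-essential set. When $G$ is omitted, we mean the graph of descending pairs.

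\begin{lemma}\label{lem:split}
Every $(G_1\cup G_2)$-rich island $X$ contains a $G_1$-rich island or a $G_2$-rich island.
\end{lemma}

\begin{proof}
If $X$ is not $G_1$-rich, then some infinite island $Y\subseteq X$ contains no $G_1$-essential set. Each infinite island of $Y$ contains a $(G_1\cup G_2)$-essential set $S$. Some dense $S'\subseteq S$ spans no edge of $G_1$, and then $S'$ is $G_2$-essential. Thus $Y$ is $G_2$-rich.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $P$ be an admissible set with an essential subset. Then $P$ has infinite islands $L,R$ and infinite subsets $U,V$, with $U\cup V$ to the right of $L$ and to the left of $R$, such that for all $l\in L$ and $r\in R$:
\begin{enumerate}[(a)]
\item $\{l,r\}$ is descending;
\item $\{l\}\cup U\cup\{r\}$ is a cap, and $U\cup\{r\}$ is descending;
\item $\{l\}\cup V\cup\{r\}$ is a cup, and $\{l\}\cup V$ is descending.
\end{enumerate}
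\end{lemma}

\begin{proof}
Let $S$ be essential and let $Q:=\conv(S)\cap P$. A \emph{box} is the intersection of $Q$ with a product of two intervals. Boxes are islands. Let $\rho$ be the infimum of the standard $\gamma\geq0$ for which some standard $K$ satisfies $|S\cap B|\leq\gamma|B|+K$ for every box $B$. Since $S$ is dense, $\rho>0$. For standard $\delta>0$, let $K_\delta$ be such a constant for $\gamma=\rho+\delta$.

Call a box $W$ \emph{full} if it is infinite and $|S\cap W|/|W|$ is infinitely close to $\rho$. For each standard $n>1/\rho$, some box $B$ has $|S\cap B|>(\rho-1/n)|B|+n$. So by overspill there is a full box $W_0$. If $W$ is full, $D\subseteq W$, and $W-D$ is a disjoint union of at most $b$ boxes, then
\begin{equation}\label{eqn:full}
|S\cap D|\geq\rho|D|-2\delta|W|-K_\delta\,b\enspace.
\end{equation}
Say $E\subseteq W$ is \emph{null} in $W$ if $|E|/|W|$ is infinitesimal.

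\begin{claim}\label{claim:null}
Every ascending subset of a full box $W$ is null in $W$.
\end{claim}

\begin{proof}
Suppose that $C\subseteq W$ is ascending and $|C|\geq\epsilon|W|$ with $\epsilon>0$ standard. For a standard integer $s$, cut $C$ into $n:=\lfloor|C|/s\rfloor$ consecutive groups of $s$ points, ignoring any remainder. The smallest boxes containing these groups lie in $W$, and have disjoint $x$-ranges and disjoint $y$-ranges. At least $n/2$ of them have at most $2|W|/n\leq4s/\epsilon$ points.

Let $D$ be the union of these small boxes. Then $|D|\geq\epsilon|W|/4$, and $W-D$ is a disjoint union of at most $3n+1\leq4|W|/s$ boxes. Choosing $\delta$ small and then $s$ large, \eqref{eqn:full} gives $|S\cap D|\geq\rho\epsilon|W|/8$. So at least $\rho\epsilon^2|W|/(32s)$ small boxes meet $S$. One point of $S$ from each forms a dense ascending set, contrary to $S$ being essential.
\end{proof}

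A \emph{slab} is the intersection of $W_0$ with a vertical strip. A \emph{window} is a pair $(W,B)$, where $W$ is a full slab and $B\subseteq W$ is a box that is not null in $W$.

\begin{claim}\label{claim:children}
Let $(W,B)$ be a window and let $E$ be null in $W$. Then there are windows $(W',B')$ and $(W'',B'')$ with $W',W''\subseteq W-E$ and $B',B''\subseteq B$, such that $W'$ is to the left of $W''$ and every point of $B'$ is higher than every point of $B''$.
\end{claim}

\begin{proof}
Say $|B|\geq c|W|$ with $c>0$ standard. Fix a standard $n$. For a standard $N\geq n$, cut $W$ into consecutive slabs of $N$ points, ignoring any remainder. Discard a slab if it has fewer than $(\rho-1/n)N$ points of $S$, or meets $E$, or has fewer than $cN/2$ points of $B$.

By \eqref{eqn:full}, slabs of the first kind cover at most $2n(\delta+K_\delta/N)|W|$ points. This is at most $c|W|/8$ for suitable $\delta$ and $N$. Slabs of the second kind cover a null set. Slabs of the third kind contain at most $c|W|/2$ points of $B$. So at least $c|W|/(4N)$ slabs remain.

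In each remaining slab, mark a point of median height among its points of $B$. By Claim~\ref{claim:null}, the marked points are not ascending. So there are remaining slabs $W'$ to the left of $W''$ whose marked points descend. Let $B'$ consist of the points of $B\cap W'$ at least as high as its marked point, and let $B''$ consist of the points of $B\cap W''$ at most as high as its marked point.

Thus for each standard $n$ there are slabs and boxes in the required position, such that each slab has at least $n$ points, with a proportion at least $\rho-1/n$ in $S$ and at least $c/4$ in its box. Overspill proves the claim.
\end{proof}

Call a point \emph{exposed} in a set if it is higher than all points of the set to its left, or lower than all points of the set to its right. The exposed points form a union of two ascending sets.

Assign a window $(W_w,B_w)$ to each node $w$ of a complete binary tree of large standard height, as follows. The root receives $(W_0,W_0)$. Given $(W_w,B_w)$, let $E$ be the set of points that are exposed in $B_v\cap W_w$ for some ancestor $v$ of $w$, including $v=w$. By Claim~\ref{claim:null}, $E$ is null in $W_w$. The two windows from Claim~\ref{claim:children} go to the children of $w$. For any leaves $a<b$, the boxes $L=B_a$ and $R=B_b$ satisfy (a).

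Let $v$ be an ancestor of $w$, and let $w'$ be a child of $w$. Among the points of $B_v\cap W_w$ that are in or to the left of $W_{w'}$, the highest is exposed, and so is not in $W_{w'}$. Hence:
\begin{itemize}
\item[($\star$)] some point of $B_v\cap W_w$ to the left of $W_{w'}$ is higher than every point of $B_v\cap W_{w'}$.
\end{itemize}

Fix a standard $m\geq2$. Call a pair of leaves $a<b$ \emph{capped} if (b) holds with $L=B_a$, $R=B_b$ and some $U$ of size $m$. Define \emph{cupped} likewise from (c). Let $M$ be given by Lemma~\ref{lem:hull} for $h$ and $m+2$. By Lemma~\ref{lem:ramsey}, there is a subtree of height $M$ in which all pairs or no pairs are capped, and all pairs or no pairs are cupped.

Let $w_1,\dots,w_M$ be the branching nodes on the rightmost path of this subtree, and let $w_{M+1}$ be its last leaf. Let $a_i$ be a leaf of the subtree below the left child of $w_i$. Let $A_i$ be the set of points of $B_{w_1}\cap W_{w_i}$ to the left of $W_{w_{i+1}}$. Then $A_1,\dots,A_M$ are consecutive vertical blocks of a box, and $B_{a_i}\subseteq A_i$. By ($\star$), the highest point of $A_i$ is higher than every point in a later block.

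By Lemma~\ref{lem:hull}, the upper hull of some $A_i\cup\dots\cup A_j$ has a set $U$ of $m$ vertices outside $A_i\cup A_j$. Thus $\{l\}\cup U\cup\{r\}$ is a cap for all $l\in A_i$ and $r\in A_j$. The highest point of $A_i\cup\dots\cup A_j$ is in $A_i$, so each point of $U$ is higher than all points of this union to its right. Hence the pair $a_i<a_j$ is capped.

The conditions on the windows are invariant under rotation by $\pi$. So the same argument on the leftmost path gives a cupped pair. Therefore every pair in the subtree is both capped and cupped. We have obtained (a)--(c) with $L,R,U,V$ of size at least $m$, for every standard $m$. Overspill completes the proof.
\end{proof}

\section{Decomposable Sets}\label{sec:decomposable}

A \emph{$0$-tree} is a single point. A \emph{$t$-tree} is a positive or negative join of two $(t-1)$-trees. The \emph{lines} of a set are the lines through two of its points. Write $s(p,q)$ for the slope of the line through $p$ and $q$.

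\begin{lemma}\label{lem:trees}
For every standard $t\geq0$, every rich admissible set $P$ contains a descending $t$-tree.
\end{lemma}

\begin{proof}
We use induction on $t$, for all such sets simultaneously. The case $t=0$ is trivial. Let $t\geq1$, and call a descending $(t-1)$-tree a \emph{branch}.

\begin{claim}\label{claim:branch}
Let $X$ be an infinite island of $P$. Let $z\in P$ lie south-east of every point of $X$, or north-west of every point of $X$. Then $X$ contains a branch whose lines all pass above $z$ or all pass below $z$.
\end{claim}

\begin{proof}
By translating, and rotating by $\pi$ if necessary, assume that $z$ is the origin and that $X$ lies in the quadrant $x<0<y$. Let $G_1$ and $G_2$ consist of the descending pairs in $X$ whose lines pass above and below $z$, respectively. Consider the projective maps
$$\pi_1(x,y):=\Big(\frac xy,\,-\frac1y\Big)\qquad\text{and}\qquad\pi_2(x,y):=\Big(-\frac1x,\,-\frac yx\Big)\enspace.$$
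A pair $(x,y),(x',y')$ is an edge of $G_1$ with $x<x'$ exactly when $y>y'$ and $x/y<x'/y'$. It is an edge of $G_2$ with $x<x'$ exactly when $x<x'$ and $x/y>x'/y'$. Thus $\pi_i$ maps the edges of $G_i$ onto the descending pairs of $\pi_i(X)$, and keeps each edge in left-to-right order.

On the quadrant, $\pi_i$ is injective, maps segments to segments, and either preserves all orientations or reverses them all. By Lemma~\ref{lem:split}, $X$ contains a $G_i$-rich island $Y$ for some $i$. Then $\pi_i(Y)$ is rich and admissible; its coordinates are distinct because no two points of $Y$ are collinear with $z$. By induction it contains a descending $(t-1)$-tree. The preimage is the required branch.
\end{proof}

Suppose that $P$ contains no descending $t$-tree. Let $L,R,U,V$ be given by Lemma~\ref{lem:chains}.

\begin{claim}\label{claim:steep}
$R$ contains a branch $T_R$ such that $\{l,r,r'\}$ is a cap for all $l\in L$ and all distinct $r,r'\in T_R$.
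\end{claim}

\begin{proof}
We repeatedly use the following fact. Take three subsets of a cap, each to the left of the next, and choose one point from the convex hull of each. Then the three points form a cap, since the orientation determinant is affine in each argument. Below, primed points are to the right of unprimed ones.

Let $u$ and $z$ be the first and last points of $U$. Cut $U-\{u,z\}$ into an infinite left part and an infinite right part, and let $X_1$ and $X_2$ be the intersections of $P$ with their convex hulls. By (b), each of $\{u\},X_1,X_2,\{z\},R$ is north-west of the next. Apply Claim~\ref{claim:branch} with the point $z$ to obtain branches $T_1\subseteq X_1$ and $T_2\subseteq X_2$.

Suppose that the lines of both branches pass below $z$. Then for $p,p'\in T_1$ and $q,q'\in T_2$,
$$s(p,p')<s(p',z)<s(p',q)\qquad\text{and}\qquad s(q,q')<s(q,z)<s(p,q)\enspace.$$
So $T_1\cup T_2$ is a descending positive join, which is a contradiction.

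Hence one of the two branches, say $T$, has all its lines above $z$. For $p,p'\in T$ and $r\in R$, we have $s(p,p')>s(p',z)>s(p',r)$. So $\{p,p',r\}$ is a cap.

Now apply Claim~\ref{claim:branch} to $R$ and the point $u$, obtaining a branch $T_R$. If its lines pass below $u$, then $s(r,r')>s(u,r)>s(p,r)$ for $p\in T$ and $r,r'\in T_R$. Then $T\cup T_R$ is a descending negative join, which is again a contradiction. So the lines of $T_R$ pass above $u$. Since $\{l,u,r\}$ is a cap, $s(r,r')<s(u,r)<s(l,r)$ for all $l\in L$ and $r,r'\in T_R$, as required.
\end{proof}

Rotation by $\pi$ exchanges (b) and (c). So the same proof, with $V$ in place of $U$, gives a branch $T_L\subseteq L$ such that $\{l,l',r\}$ is a cup for all distinct $l,l'\in T_L$ and all $r\in R$. By Claim~\ref{claim:steep}, $T_L\cup T_R$ is a positive join, and by (a) it is descending. This contradiction completes the induction.
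\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposable}]
Rotate each set so that its $x$-coordinates are distinct and its $y$-coordinates are distinct. We first show that for each $t$, every sufficiently large such set with no $h$-hole contains a $t$-tree.

If not, an ultraproduct of ever larger counterexamples is an admissible set $P$ with no $t$-tree. Every infinite island is dense, so $P$ is $G$-rich for the complete graph $G$. By Lemma~\ref{lem:split}, some island of $P$ is rich for the descending pairs or for the ascending pairs. Reflection in the $x$-axis maps trees to trees, so we may assume the former. This contradicts Lemma~\ref{lem:trees}.

Now take a $t$-tree with $t$ large, and regard its points as the leaves of a complete binary tree. Colour each triple by whether it is a cup or a cap. By Lemma~\ref{lem:ramsey}, there is a subtree of height $\max\{2,|T|\}$ in which all left triples have one colour and all right triples have one colour. The join at its root shows that these two colours differ. So all its joins are positive or all are negative. In either case its leaves contain a copy of $T$.
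\end{proof}

This proof gives no explicit bound, and it falls short of Conjecture~\ref{con:horton} in one respect. The two halves of each join that we construct are separated by a vertical line, whereas the two halves of a Horton set alternate from left to right.

\medskip\noindent
\textbf{Open Problem.} Can the two halves be made to alternate at every level of the tree? An affirmative answer would prove Conjecture~\ref{con:horton}.

\begin{thebibliography}{99}

\bibitem{Abel}
\textsc{Z. Abel, B. Ballinger, P. Bose, S. Collette, V. Dujmovi\'c, F. Hurtado, S.~D. Kominers, S. Langerman, A. P\'or, and D.~R. Wood}.
Every large point set contains many collinear points or an empty pentagon.
\emph{Graphs Combin.}, 27(1):47--60, 2011.

\bibitem{BKLP}
\textsc{M. Balko, J. Kyn\v{c}l, S. Langerman, and A. Pilz}.
Induced Ramsey-type results and binary predicates for point sets.
arXiv:1705.01909, 2017.

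\bibitem{Bell}
\textsc{D.~E. Bell}.
A theorem concerning the integer lattice.
\emph{Stud. Appl. Math.}, 56:187--188, 1977.

\bibitem{BP}
\textsc{M. Bodirsky and D. Piguet}.
Finite trees are Ramsey under topological embeddings.
arXiv:1002.1557, 2010.

\bibitem{BCH}
\textsc{B. Bukh, T.-W. Chao, and R. Holzman}.
On convex holes in $d$-dimensional point sets.
\emph{Combin. Probab. Comput.}, 31:101--108, 2022.

\bibitem{ES}
\textsc{P. Erd\H{o}s and G. Szekeres}.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{Gerken}
\textsc{T. Gerken}.
Empty convex hexagons in planar point sets.
\emph{Discrete Comput. Geom.}, 39:239--272, 2008.

\bibitem{Goldblatt}
\textsc{R. Goldblatt}.
\emph{Lectures on the Hyperreals}.
Springer, 1998.

\bibitem{Horton}
\textsc{J.~D. Horton}.
Sets with no empty convex $7$-gons.
\emph{Canad. Math. Bull.}, 26(4):482--484, 1983.

\bibitem{KPT}
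\textsc{Gy. K\'arolyi, J. Pach, and G. T\'oth}.
A modular version of the Erd\H{o}s-Szekeres theorem.
\emph{Studia Sci. Math. Hungar.}, 38:245--259, 2001.

\bibitem{KL}
\textsc{G. Kun and G. Lippner}.
Large empty convex polygons in $k$-convex sets.
\emph{Period. Math. Hungar.}, 46(1):81--88, 2003.

\bibitem{Milliken}
\textsc{K.~R. Milliken}.
A Ramsey theorem for trees.
\emph{J. Combin. Theory Ser. A}, 26:215--237, 1979.

\bibitem{Nicolas}
\textsc{C.~M. Nicol\'as}.
The empty hexagon theorem.
\emph{Discrete Comput. Geom.}, 38(2):389--397, 2007.

\bibitem{Scarf}
\textsc{H.~E. Scarf}.
An observation on the structure of production sets with indivisibilities.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 74:3637--3641, 1977.

\bibitem{Valtr92}
\textsc{P. Valtr}.
Sets in $\R^d$ with no large empty convex subsets.
\emph{Discrete Math.}, 108:115--124, 1992.

\bibitem{Valtr02}
\textsc{P. Valtr}.
A sufficient condition for the existence of large empty convex polygons.
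\emph{Discrete Comput. Geom.}, 28(4):671--682, 2002.

\bibitem{Valtr08}
\textsc{P. Valtr}.
On empty hexagons.
In \emph{Surveys on Discrete and Computational Geometry}, vol.~453 of \emph{Contemp. Math.}, pp.~433--441. Amer. Math. Soc., 2008.

\end{thebibliography}

\end{document}
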